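# A short proof of cutoff for random walk on the dynamical Erdős–Rényi graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sousi and Thomas proved that random walk on dynamical percolation on $K_n$, with edge probability $\lambda/n$ and refresh rate $\mu$, has cutoff at time $\frac{3}{2\mu}\log n$ when $\lambda>1$ and $\mu\le(\log n)^{-20}/n$. We give a short self-contained proof from one entropy inequality and one reflection coupling. It uses no structure theory of random graphs. It works for all $\lambda>0$ and all $\mu=o((\log n)/n)$, which is exactly the range in which cutoff occurs. It also gives the optimal window $1/\mu$ and the limit profile.

## 1. Introduction

Let $V=\{1,\dots,n\}$, let $E$ be the edge set of the complete graph on $V$, and let $p=\lambda/n$ with $\lambda>0$ fixed. The environment is a process $\eta_t\in\{0,1\}^E$. Each edge refreshes independently at rate $\mu=\mu_n>0$, becoming open (state 1) with probability $p$ and closed otherwise. At rate 1, a walker $X_t$ picks a uniformly random other vertex and jumps there if the connecting edge is open. Random walk on dynamical percolation was introduced by Peres, Stauffer and Steif [7].

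The Markov chain $(X_t,\eta_t)$ has stationary law $U\times m$, where $U$ is uniform on $V$ and $m=\mathrm{Ber}(p)^{\otimes E}$. Writing $\|\cdot\|$ for total variation distance, put
$$
d(t)=\max_{x_0,\eta_0}\big\|\mathbb P_{x_0,\eta_0}\big((X_t,\eta_t)\in\cdot\big)-U\times m\big\|,
\qquad
t_{\rm mix}(\varepsilon)=\inf\{t:d(t)\le\varepsilon\}.
$$

### Previous work

The best previous result is the following, where $\log_{(M)}$ is the $M$-fold iterated logarithm.

**Theorem A** (Sousi and Thomas [8, Theorem 1.1]). *For all $\lambda>1$, $\varepsilon\in(0,1)$ and $M\in\mathbb N$, all sufficiently large $n$, and all $\mu\le(\log n)^{-20}/n$,*
$$
\big|t_{\rm mix}(\varepsilon)-\tfrac32(\log n)/\mu\big|\le(\log_{(M)}n)/\mu .
$$

Their proof couples two walkers once both are isolated. Most of the work goes into bounding isolation times. This uses quantitative results on the expansion, core and dangling trees of the giant component, exit times from the giant, and a comparison with the walk on a static graph.

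I know of no other proof of Theorem A, and the recent paper [3] still cites [8] for the complete graph. The general comparison principle of Hermon and Sousi [6] gives $t_{\rm mix}=O((\log n)/(\mu p))$ here, which is too large by a factor of order $n$.

### What is new

The main contribution is a much simpler proof, which also gives a stronger statement. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *Fix $\lambda>0$ and let $\mu=o((\log n)/n)$. For every $c\in\mathbb R$,*
$$
\lim_{n\to\infty}d\Big(\frac{\frac32\log n+c}{\mu}\Big)=2\Phi\Big(\frac{e^{-c}}{\sqrt{8\lambda}}\Big)-1 .
$$
*Consequently, for every $\varepsilon\in(0,1)$,*
$$
\mu\,t_{\rm mix}(\varepsilon)=\tfrac32\log n-\log\Big(\sqrt{8\lambda}\,\Phi^{-1}\big(\tfrac{1+\varepsilon}2\big)\Big)+o(1).
$$

Theorem 1 implies Theorem A, including its uniformity in $\mu$. Indeed, if Theorem A failed for infinitely many $n$, a sequence of offending rates $\mu_n$ would contradict Theorem 1, since $\log_{(M)}n\to\infty$.

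Section 7, which is not needed for Theorem 1, shows that the condition on $\mu$ is necessary for cutoff. The separate estimates in [8] for the walker alone are neither used nor reproved here.

### The idea

If the walker is independent of the environment, the symmetry of $K_n$ mixes it quickly. As [8] points out, the obstacle is that the two become correlated.

We show that their mutual information, integrated over all time, is at most $\log n$. It is therefore $O(1)$ at some moment in any interval of length $\delta\log n$. From that moment, the symmetry argument reduces the remaining budget from $\log n$ to $o(\log n)$. Repeating the argument gives a moment at which the mutual information is $o(1)$, and symmetry then mixes the walker. All this happens well before the environment has mixed.

## 2. Notation and the main proposition

**From now on, time is measured in units of $1/\mu$.** Edges then refresh at rate 1, and the walker crosses each open edge at its position at rate
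$$
\nu=\frac1{\mu(n-1)} .
$$
The hypothesis of Theorem 1 becomes $\nu\log n\to\infty$. Let $P_t$ be the semigroup of the chain. We assume throughout that $n$ is large.

Fix an initial state $(x_0,\eta_0)$. All estimates below are uniform in this choice. Let $\rho_t$ be the law of $(X_t,\eta_t)$ and let $m_t$ be the law of $\eta_t$, so that
$$
m_t=\bigotimes_{e\in E}\Big(e^{-t}\delta_{\eta_0(e)}+(1-e^{-t})\,\mathrm{Ber}(p)\Big). \tag{1}
$$
We compare $\rho_t$ with the two product laws
$$
\sigma_t=\mathrm{law}(X_t)\times m_t,\qquad \pi_t=U\times m_t .
$$
Given the whole trajectory of the environment, the walker has symmetric jump rates, so it preserves $U$. Hence
$$
\pi_sP_t=\pi_{s+t}. \tag{2}
$$
In particular, $\|\rho_t-\pi_t\|$ is non-increasing in $t$.

**Proposition 2.** *Fix $\delta>0$, and let $\ell=\ell_n$ satisfy $\ell\ge\delta\log n$ and $\nu\ell\to\infty$. Then $\|\rho_t-\pi_t\|\to0$, uniformly over initial states and over $t\ge\log n+5\ell$.*

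We write $H$ for Shannon entropy and $D$ for relative entropy, with natural logarithms. We use the following textbook facts [1]. Entropy obeys the chain rule and is reduced by conditioning. Conditional entropy is a concave function of the joint law. For probability measures $\alpha,\beta$, a Markov kernel $Q$ and an event $B$,
$$
D(\alpha Q\,\|\,\beta Q)\le D(\alpha\,\|\,\beta),\qquad 2\|\alpha-\beta\|^2\le D(\alpha\,\|\,\beta), \tag{3}
$$
$$
\alpha(B)\log\frac1{\beta(B)}\le D(\alpha\,\|\,\beta)+\log2 . \tag{4}
$$
The inequalities in (3) are data processing and Pinsker's inequality. Inequality (4) follows by applying data processing to the indicator of $B$.

## 3. The entropy inequality

Define
$$
J(t)=D(\rho_t\,\|\,\pi_t)=\log n-H(X_t\mid\eta_t),\qquad
I(t)=D(\rho_t\,\|\,\sigma_t)=H(\eta_t)-H(\eta_t\mid X_t).
$$
Thus $0\le J(t)\le\log n$, and $I(t)\ge0$ is the mutual information between the walker and the environment.

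**Lemma 3.** *For $t>0$ we have $J'(t)\le-I(t)$. In particular, $J$ is non-increasing, and for all $t,\ell>0$ there is $s\in[t,t+\ell]$ with $I(s)\le J(t)/\ell$.*

The proof is the usual tensorisation of entropy, going back to Han [5]. Bounding time-integrated dissipation by the initial entropy is familiar from hydrodynamic limits [4].

*Proof.* Let $R_e$ be the kernel that refreshes the edge $e$, and let $W$ be the kernel of one attempted step of the walker. The forward equation is
$$
\frac{d}{dt}\rho_t=\sum_{e\in E}(\rho_tR_e-\rho_t)+\mu^{-1}(\rho_tW-\rho_t).
$$
Let $F(\rho)=H(X\mid\eta)$ for $(X,\eta)\sim\rho$. The function $F$ is concave. It is differentiable at $\rho_t$, which has full support by irreducibility. So $\nabla F(\rho_t)\cdot(\alpha-\rho_t)\ge F(\alpha)-F(\rho_t)$ for every probability measure $\alpha$, and therefore
$$
-J'(t)=\frac d{dt}F(\rho_t)\ge\sum_{e\in E}\big[F(\rho_tR_e)-F(\rho_t)\big]+\mu^{-1}\big[F(\rho_tW)-F(\rho_t)\big].
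$$
The last bracket is non-negative, because $W$ fixes $\eta$ and applies a doubly stochastic matrix to $X$.

Let $(X,\eta)\sim\rho_t$, and let $\eta^{-e}$ be the restriction of $\eta$ to $E\setminus\{e\}$. A refreshed edge is independent of everything else, so
$$
F(\rho_tR_e)-F(\rho_t)=H(X\mid\eta^{-e})-H(X\mid\eta)=H\big(\eta(e)\mid\eta^{-e}\big)-H\big(\eta(e)\mid X,\eta^{-e}\big),
$$
where the second equality is the chain rule. Now sum the right-hand side over $e$. The first terms sum to $H(\eta)$, since the edges are independent by (1). The subtracted terms sum to at most $H(\eta\mid X)$, by the chain rule and because conditioning reduces entropy. Thus $-J'(t)\ge I(t)$.

The last assertion follows from the mean value theorem and $J\ge0$. ∎

## 4. Mixing from an independent start

**Lemma 4.** *Suppose that $\ell\to\infty$ and $\nu\ell\to\infty$. Then $\|\sigma_sP_\ell-\pi_{s+\ell}\|\to0$, uniformly over $s\ge\log n+\ell$.*

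We borrow two ideas from [8, §§5–6]: exchanging two vertex labels, and waiting for the starting vertex to become isolated. Only *fixed vertices* need to become isolated here, never the moving walker.

*Proof.* We show that, uniformly over distinct $x,z\in V$,
$$
\|(\delta_x\times m_s)P_\ell-(\delta_z\times m_s)P_\ell\|\to0 . \tag{5}
$$
Averaging over $x\sim\mathrm{law}(X_s)$ and $z\sim U$ then proves the lemma, by (2).

Let $(Z_t)_{t\ge0}$ be the chain started from $\delta_x\times m_s$. Let $E_{xz}$ be the set of $2n-3$ edges meeting $\{x,z\}$, and let $K_t$ be the number of these that are open in $Z_t$. Let $T$ be the first time at which $K_t=0$ and the walker is outside $\{x,z\}$.

**Reflection.** The transposition $\tau=(x\,z)$ acts on states by relabelling, and it commutes with the dynamics. So $\tau Z$ is a copy of the chain started from $\delta_z\times\tau m_s$. Since $\tau Z_T=Z_T$, the strong Markov property lets us run the two copies together from time $T$ on.

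By (1), the product measures $m_s$ and $\tau m_s$ differ only on $E_{xz}$, and by at most $e^{-s}$ on each edge. Hence $\|m_s-\tau m_s\|\le2ne^{-s}\le2e^{-\ell}$. The distance in (5) is therefore at most
$$
\mathbb P(T>\ell)+2e^{-\ell},
$$
and it remains to show that $\mathbb P(T>\ell)\to0$.

**One attempt.** First start the chain from a state with $K_0=0$. Either $T=0$, or the walker is in $\{x,z\}$, say at $x$. In the latter case, consider the event $G$ that exactly two changes occur in $E_{xz}$ during $[0,3]$: some edge $\{x,w\}$ with $w\ne z$ opens during $[0,1]$, and it closes during $[2,3]$.

Closed edges open at rate $p$, and open edges close at rate $1-p$. While $K_t\le1$, the total rate of change in $E_{xz}$ is at most $2\lambda+1$. Thus
$$
\mathbb P(G)\ge(n-2)\,p\,(1-p)\,e^{-3(2\lambda+1)},
$$
which is bounded away from zero.

Condition on an environment trajectory in $G$, and let $u_t(v)$ be the conditional probability that the walker is at $v$ at time $t$. While $\{x,w\}$ is open,
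$$
\frac d{dt}u_t(x)=\nu\big(u_t(w)-u_t(x)\big)\le\nu\big(1-2u_t(x)\big).
$$
The edge stays open for at least one time unit, so $u_t(x)\le\frac12+\frac12e^{-2\nu}$ when it closes. The walker cannot have reached $z$. Hence, from every state with $K_0=0$, the probability that $T\le3$ is at least a positive constant times $1-e^{-2\nu}$.

Now start from an arbitrary state and let $L>0$. By (1), applied to that state,
$$
\mathbb P(K_L=0)\ge(1-p)^{2n}(1-e^{-L})^{K_0}\ge(1-p)^{2n}(1-K_0e^{-L}).
$$
Since $(1-p)^{2n}\to e^{-2\lambda}$, the Markov property gives a constant $b=b(\lambda)\in(0,1)$ such that, from every state,
$$
\mathbb P(T\le L+3)\ge\gamma\,(1-K_0e^{-L}),\qquad\text{where }\gamma=b(1-e^{-2\nu}). \tag{6}
$$

**Repeated attempts.** Return to the initial law $\delta_x\times m_s$. The environment at time $t$ has law $m_{s+t}$, so $\mathbb EK_t\le2n(p+e^{-s})\le2\lambda+2$ for all $t$. Put $a_k=\mathbb P(T>k(L+3))$. By (6) and the Markov property,
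$$
a_{k+1}\le(1-\gamma)a_k+\gamma(2\lambda+2)e^{-L},
$$
and so, by induction,
$$
a_k\le(1-\gamma)^k+(2\lambda+2)e^{-L}.
$$
The hypotheses give $\gamma\ell\to\infty$. Take $L=\sqrt{\gamma\ell}$ and $k=\lfloor\ell/(L+3)\rfloor$. Then $L\to\infty$ and $\gamma k\to\infty$, so $\mathbb P(T>\ell)\le a_k\to0$. ∎

## 5. Proof of Proposition 2

Write $t_j=\log n+j\ell$. We apply Lemmas 3 and 4 twice.

**First round: $J(t_3)=o(\log n)$.** By Lemma 3 there is $s\in[t_1,t_2]$ with $I(s)\le(\log n)/\ell\le1/\delta$. Put $t=s+\ell\le t_3$. Data processing gives
$$
D(\rho_t\,\|\,\sigma_sP_\ell)\le D(\rho_s\,\|\,\sigma_s)=I(s)\le1/\delta. \tag{7}
$$
Let $f=\rho_t/\pi_t$, so that $f(x,\eta)=n\,\mathbb P(X_t=x\mid\eta_t=\eta)\le n$, and let $B=\{f>\log n\}$.

Markov's inequality gives $\pi_t(B)\le1/\log n$. Lemma 4 then gives $(\sigma_sP_\ell)(B)=o(1)$, and (4) and (7) give $\rho_t(B)=o(1)$. Therefore
$$
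J(t_3)\le J(t)=\mathbb E_{\rho_t}[\log f]\le\log\log n+\rho_t(B)\log n=o(\log n).
$$

**Second round.** By Lemma 3 there is now $r\in[t_3,t_4]$ with $I(r)\le J(t_3)/\ell=o(1)$. Pinsker's inequality gives $\|\rho_r-\sigma_r\|=o(1)$. By Lemma 4,
$$
\|\rho_{r+\ell}-\pi_{r+\ell}\|\le\|\rho_r-\sigma_r\|+\|\sigma_rP_\ell-\pi_{r+\ell}\|=o(1).
$$
Since $r+\ell\le t_5$ and $\|\rho_t-\pi_t\|$ is non-increasing in $t$, the proposition follows. ∎

## 6. The environment, and the proof of Theorem 1

What remains is a standard calculation for a product chain. The analogous profile for the unbiased hypercube is due to Diaconis, Graham and Morrison [2].

**Lemma 5.** *For $t=\frac32\log n+c$ with $c$ fixed,*
$$
\max_{\eta_0}\|m_t-m\|\to2\Phi\big(e^{-c}/\sqrt{8\lambda}\big)-1 .
$$

*Proof.* Consider the kernel on $\{0,1\}$ that sends $1$ to $0$ and sends $0$ to a $\mathrm{Ber}(p/(1-p))$ variable. It preserves $\mathrm{Ber}(p)$. Apply it independently to each edge that is closed in $\eta_0$. This preserves $m$, and by (1) it maps the time-$t$ law from the all-open start to the time-$t$ law from $\eta_0$. Kernels contract total variation, so the all-open start attains the maximum.

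For that start, $m_t=\mathrm{Ber}(q)^{\otimes E}$ with $q=p+(1-p)e^{-t}$. Let $N=\binom n2$ and
$$
Y=\frac{\sum_e\eta(e)-Np}{\sqrt{Np}} .
$$
The ratio $m_t/m$ is an increasing function of $Y$, so
$$
\|m_t-m\|=\sup_{y\in\mathbb R}\big[m(Y\le y)-m_t(Y\le y)\big].
$$
We have $Np\to\infty$, $q/p\to1$ and $N(q-p)/\sqrt{Np}\to\theta:=e^{-c}/\sqrt{2\lambda}$. By the central limit theorem for binomials, $Y$ converges in law to $\mathcal N(0,1)$ under $m$ and to $\mathcal N(\theta,1)$ under $m_t$. The distribution functions converge uniformly because their limits are continuous. The supremum therefore tends to $\sup_y[\Phi(y)-\Phi(y-\theta)]=2\Phi(\theta/2)-1$. ∎

*Proof of Theorem 1.* Let $t=\frac32\log n+c$. Since $\nu\log n\to\infty$, Proposition 2 applies with $\ell=\frac1{20}\log n$, for which $\log n+5\ell=\frac54\log n\le t$. Thus, uniformly over initial states,
$$
\|\rho_t-U\times m\|=\|\pi_t-U\times m\|+o(1)=\|m_t-m\|+o(1).
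$$
Maximising over initial states and applying Lemma 5 gives the limit profile. The profile is continuous and strictly decreasing from 1 to 0, and $d$ is non-increasing. Inverting the profile gives the formula for $t_{\rm mix}(\varepsilon)$. ∎

## 7. The range of $\mu$ is optimal

Recall that cutoff means $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1/4)\to1$ for every $\varepsilon\in(0,1)$.

**Corollary 6.** *For fixed $\lambda>0$, the chain has cutoff if and only if $\mu=o((\log n)/n)$.*

*Proof.* Theorem 1 gives one direction. For the other, pass to a subsequence along which $\nu\log n$ is bounded. In this proof $d$ and $t_{\rm mix}$ refer to rescaled time. Put $t_*=t_{\rm mix}(1/4)$.

We claim that $\nu t_*$ is bounded. Otherwise $\nu t_*\to\infty$ along a further subsequence, and so $t_*/\log n\to\infty$. Proposition 2 with $\ell=t_*/20$ then gives $\|\rho_t-\pi_t\|\to0$ at $t=t_*/2$. Lemma 5 and monotonicity in $t$ give $\|m_t-m\|\to0$ at the same time. Hence $d(t_*/2)\to0$, contradicting the definition of $t_*$.

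Now start the chain from $\delta_x\times m$. The degree of $x$ has mean at most $\lambda$ at all times. By Jensen's inequality, the walker stays at $x$ throughout $[0,t]$ with probability
$$
\mathbb E\exp\Big(-\nu\int_0^t\deg_{\eta_s}(x)\,ds\Big)\ge e^{-\lambda\nu t}.
$$
So $d(2t_*)\ge e^{-2\lambda\nu t_*}-1/n$ stays bounded away from zero. Thus $t_{\rm mix}(\varepsilon)\ge2t_*$ along the subsequence for some fixed $\varepsilon>0$, and there is no cutoff. ∎
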